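# Freezing of the disorder-driven transition in relativistic semimetals: functional renormalization beyond the porous medium equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semimetal–diffusive metal transition has been attributed to a nonanalytic fixed point of a one-loop functional renormalization group equation. We determine rigorously the critical behavior of the fixed-dimension equation from which that approximation was obtained. For a class of cutoffs and of disorder distributions, the Gaussian one included, the flow has a unique solution at all scales. Its critical behavior changes at the dimension $d_*=1+\sqrt2$. For $2<d\le d_*$ one fixed point attracts all critical light-tailed distributions, despite infinitely many relevant cumulants. For $d>d_*$, and hence in three dimensions, the critical flow develops a traveling front and approaches no nontrivial fixed point. The order parameter exponent is $\beta=\max\{1/(d-2),\,1+\sqrt2\}$, with a universal logarithmic factor above $d_*$. Heavy-tailed disorder gives continuously varying exponents.

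---

***Introduction. —*** Strong disorder turns a Weyl or Dirac semimetal into a diffusive metal with a finite density of states (DOS) at the node [1,2]. In $d=2+\varepsilon$ dimensions this transition is usually described by the Gross-Neveu (GN) model with $N\to0$ flavors [3]. Balog, Carpentier and Fedorenko [4] pointed out that the GN fixed point (FP) then has infinitely many relevant directions. They derived a functional renormalization group (FRG) equation for the disorder distribution in fixed dimension, reduced it to one loop, and mapped the result onto the porous medium equation (PME). They found numerically a nonanalytic FP for $d\lesssim3.4$ and concluded that it controls the transition. It gives the order parameter exponent $\beta=1/\varepsilon$, so that $\beta=1$ in $d=3$.

Three questions were left open. The fixed-dimension equation was not solved. The stability spectrum depended on a boundary condition chosen on physical grounds. Finally, no bare distribution was shown to flow to the new FP. Later work treated multifractality at two loops [5] and lattice models up to $d=6$ [6], but to our knowledge these questions have remained unanswered.

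In this Letter we solve the initial value problem for the fixed-dimension equation, without expanding in $\varepsilon$ or truncating in cumulants. We confirm $\beta=1/\varepsilon$ for $d\le1+\sqrt2$. In $d=3$ we show that the FP of Ref. [4] is not reached and that $\beta=1+\sqrt2$. These are theorems about the flow equation, which is itself an approximation to the microscopic model.

The mechanism is front selection of the Kolmogorov-Petrovskii-Piskunov (KPP) type [7]. It is known to cause freezing in directed polymers and the random-phase *XY* model [8]. It also governs infinite families of relevant operators for two-dimensional Dirac fermions and at the Anderson transition [9]. We borrow from KPP theory the use of weighted norms [10] and Bramson's logarithmic shift [11,12]. Waiting times and the associated self-similar solutions of the PME were studied in Refs. [13].

***Model. —*** We use the replicated action of Ref. [4],

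$$S=\int d^dx\Big[\sum_{\alpha=1}^N\bar\psi_\alpha(\gamma_j\partial_j+\omega)\psi_\alpha+W_0(\Theta)\Big],\qquad\Theta=\sum_\alpha\bar\psi_\alpha\psi_\alpha .$$

Here $\exp[-\int d^dx\,W_0]$ is the characteristic functional of a spatially uncorrelated random potential. As in Ref. [4], $\Theta$ enters the flow as a positive real variable.

We call a function $W\in C^2(0,\infty)$ *admissible* if

$$W(0^+)=0,\qquad W'>0,\qquad0\le\Theta W''\le W'.\tag{1}$$

We take $W_0=gU$, where the shape $U$ is admissible and $2U/\Theta^2\to1$ as $\Theta\to0$. Thus $g$ is the variance of the disorder. The deviation from a Gaussian is $H_0=1-2U/\Theta^2\ge0$, and we distinguish two cases:

- *Light tails:* $H_0=O(\Theta^k)$ as $\Theta\to0$, for some $\sqrt2<k\le2$.
- *Heavy tails:* $H_0\asymp\Theta^k$ as $\Theta\to0$, with $0<k<\sqrt2$.

The symbol $\asymp$ means that the ratio stays between two positive constants. Gaussian disorder, $U=\Theta^2/2$, has light tails. The choice $U''=e^{-\Theta^k}$ with $0<k\le2$ gives non-Gaussian examples of both kinds. For $k<2$ their tail probability decays as $|V|^{-2-k}$.

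***Renormalization. —*** At $N=0$ the fixed-dimension equation of Ref. [4], in the local potential approximation [14], takes the form (Sec. A)

$$-m\partial_mW=m^d\big[\Phi(A/m^2)-\Phi(B^2/m^2)\big],\qquad B=W',\quad A=(\Theta B^2)'.\tag{2}$$

The infrared cutoff $m$ runs from $1$ to $0$. A frequency $\omega>0$ is included by adding $\omega\Theta$ to $W_0$.

The threshold function $\varphi=\Phi'$ depends on the regulator. We assume that it is smooth and positive on $[0,\infty)$ and that

$$\varphi(0)=1,\qquad\varphi'(0)<0,\qquad\varphi(\infty)=0,\qquad-s^2\varphi'(s)\ \text{is nondecreasing}.\tag{3}$$

This covers the sharp cutoff, $\varphi=(1+s)^{-1}$, in every $d>2$. It also covers the mass regulator, $\varphi=(1+s)^{d/2-2}$, for $2<d<4$. Replacing $\varphi$ by $1$ gives the one-loop equation of Ref. [4], that is, the PME.

Following Ref. [4], the order parameter is the self-energy generated at the node, to which the DOS is there taken to be proportional:

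$$\Sigma=W'(0^+)\big|_{m=0}.$$

**Theorem 1.** *For every admissible initial condition, Eq. (2) has a unique admissible solution for $0<m\le1$, and this solution has a finite limit as $m\to0$. For light or heavy tails the critical disorder is exactly $g_c=\varepsilon/4$. If $g\le g_c$, then $\Sigma=0$. If $g>g_c$, then $W'(0^+)=0$ for $m>m_*$ and $W'(0^+)>0$ for $m<m_*$, where*

$$m_*=(1-g_c/g)^{1/\varepsilon}.$$

The cusp therefore appears at the length $1/m_*$, which gives $\nu=1/\varepsilon$. No prescription is needed to continue the flow through the singularity. The value of $\Sigma$ is also the limit of its value at frequency $\omega\to0^+$ (Sec. B).

***Mapping onto a traveling front. —*** We introduce

$$t=\frac{1-m^\varepsilon}{\varepsilon},\qquad T_0=\frac1\varepsilon,\qquad T=\frac1{4g}.$$

The flow ends at $t=T_0$. The running variance $\bar g=1/[4(T-t)]$ diverges at $t=T$, and $T\le T_0$ when $g\ge g_c$. For $t<T$ we write

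$$W=\tfrac12\bar g\,\Theta^2\,[1-H(y,\tau)],\qquad y=\ln\Theta,\qquad\tau=-\ln(1-t/T).$$

Then $0\le H\le1$, and $H$ increases with $y$. Equation (2) becomes exactly

$$\mathcal LH\equiv H_\tau-\tfrac12H_{yy}-2H_y-H=\mathcal S-\eta\zeta,\tag{4}$$

with $\eta=H+\frac12H_y$ and $\zeta=H+\frac32H_y+\frac12H_{yy}$. In Sec. C we show that, for $g\ge g_c$,

$$0\le\eta\le\zeta\le1,\qquad0\le\mathcal S\le Ce^{2(y+v_\varepsilon\tau)},\qquad v_\varepsilon=1+1/\varepsilon.\tag{5}$$

Equation (4) is of KPP type. The Gaussian state $H=0$ is unstable and is invaded from large $\Theta$. A tail $e^{ky}$ advances with speed

$$v(k)=\frac k2+2+\frac1k,$$

whose minimum $v_*=2+\sqrt2$ is attained at $k=\sqrt2$.

The source $\mathcal S$ comes from the threshold function and is absent at one loop. It seeds a front even for Gaussian disorder. At $g=g_c$ it moves with the cutoff, at speed $v_\varepsilon$. The front can outrun the cutoff if $v_*>v_\varepsilon$, which is the condition

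$$d>d_*=1+\sqrt2 .$$

Accordingly we define

$$\Theta_f(\tau)=\begin{cases}e^{-v_\varepsilon\tau}&\text{light tails, }d\le d_*,\\[2pt] e^{-v_*\tau}(1+\tau)^{3/(2\sqrt2)}&\text{light tails, }d>d_*,\\[2pt] e^{-\max\{v_\varepsilon,\,v(k)\}\tau}&\text{heavy tails.}\end{cases}\tag{6}$$

We call the front *pinned* if $\Theta_f=e^{-v_\varepsilon\tau}$ and *detached* otherwise.

**Proposition.** *Let $g\ge g_c$. There are positive constants $c_1$, $C_1$ and $h<1$, uniform for $g_c\le g\le2g_c$, with the following properties.*

*(i) $H\le\frac12$ for $\Theta\le c_1\Theta_f(\tau)$ and $\tau\ge0$.*

*(ii) If the front is detached, $H\ge h$ for $\Theta\ge C_1\Theta_f(\tau)$ and $\tau\ge1$.*

The proof is in Secs. C and D.

***Fixed point and its stability. —*** In the variables $W=m^dw(\theta,\ell)$, $\Theta=m^{d-1}\theta$ and $\ell=-\ln m$, the flow is autonomous:

$$\partial_\ell w=dw-(d-1)\theta w'+\Phi\big((\theta w'^2)'\big)-\Phi(w'^2).\tag{7}$$

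At the GN FP, the coupling of $\theta^n$ has scaling dimension [4]

$$\lambda_n=2+\varepsilon-n(1+\varepsilon)+\varepsilon n^2/2,$$

which is positive for all large $n$. The same quantity controls the full nonlinear flow. For any two critical solutions and any *real* $n\ge1$ (Sec. E),

$$\sup_\theta\frac{|w_1-w_2|(\theta,\ell)}{\theta^n}\le e^{\lambda_n\ell}\,\sup_\theta\frac{|w_1-w_2|(\theta,0)}{\theta^n}.\tag{8}$$

A single negative $\lambda_n$ thus makes the flow a contraction in the corresponding norm. The minimum of $\lambda_n$ over real $n$ is $(\varepsilon^2+2\varepsilon-1)/(2\varepsilon)$, and it changes sign at $d=d_*$.

**Theorem 2.** *Let $g=g_c$.*

*(a) For $2<d\le d_*$, Eq. (7) has an admissible FP $w_*$ to which $w(\theta,\ell)$ converges, at each $\theta$, for every light-tailed $U$. It satisfies*

$$w_*=\tfrac18\varepsilon\theta^2\big[1-O(\theta^{\sqrt2})\big]\quad(\theta\to0),\qquad w_*\asymp\theta^{d/(d-1)}\quad(\theta\to\infty).$$

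*For $d<d_*$ one has $|w-w_*|\le C\theta^{2+\sqrt2}e^{-\gamma\ell}$, with $\gamma=\sqrt2\,[1-(1+\sqrt2)\varepsilon]$.*

*(b) For $d>d_*$ and every admissible $U$, $w(\theta,\ell)\to0$ at each $\theta>0$. In particular there is no admissible FP with curvature $g_c$ at the origin.*

Below $d_*$, the infinitely many relevant cumulants do not prevent convergence of the function $w$, and only the variance has to be tuned.

Above $d_*$, the curvature at the origin stays equal to $g_c$, but only on an interval of $\theta$ that shrinks to zero. Apart from the logarithm in Eq. (6), the critical flow scales with the exponent $\delta=v_*/2=1+1/\sqrt2$ in the notation of Ref. [4]. That work set $\delta=(1+\varepsilon)/(2\varepsilon)$, which is $1$ in $d=3$. Its three-dimensional FP oscillates about the line $w'=g_c\theta$, whereas every critical admissible flow obeys $w'\le g_c\theta$.

***Cusp formation and DOS generation. —*** For $g>g_c$ the flow continues for a time $\Delta=T_0-T\asymp g-g_c$ after the variance diverges. During this time the region $\Theta\lesssim\Theta_f$ fills in. We prove in Sec. F that $\Sigma\asymp\Theta_f/\Delta$, with $\Theta_f$ evaluated at $t=T-\Delta$.

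**Theorem 3.** *Fix $U$ and let $g\downarrow g_c$. For light tails,*

$$\Sigma\asymp\begin{cases}(g-g_c)^{1/\varepsilon},&2<d\le d_*,\\[3pt](g-g_c)^{1+\sqrt2}\,|\ln(g-g_c)|^{3/(2\sqrt2)},&d>d_* .\end{cases}\tag{9}$$

*For heavy tails, $\Sigma\asymp(g-g_c)^\beta$ with*

$$\beta=\max\Big\{\frac1\varepsilon,\ 1+\frac k2+\frac1k\Big\}.\tag{10}$$

For light tails the exponent freezes at $1+\sqrt2$ and no longer depends on the dimension. In the frozen regime $\Sigma\ll m_*$, so the self-energy and the cusp scale are not related by dimensional analysis. Equation (10) shows when non-Gaussian tails matter. In $d=3$ they change $\beta$ when the tail index $2+k$ is below $2+\sqrt2$.

***Conclusions and outlook. —*** We have obtained the critical point, the attracting FP and the sharp order of $\Sigma$ for the fixed-dimension FRG equation. The critical point and the exponents are the same for all threshold functions satisfying Eq. (3). In three dimensions the transition is controlled by a front, and $\beta=1$ is replaced by $\beta=1+\sqrt2$ with a logarithmic correction.

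The proofs have limits. They do not cover the threshold function $(1+s)^{-2}$ of the optimized regulator, or bare functions that violate Eq. (1). We locate the detached front up to a constant factor but do not prove that its shape converges.

The local potential approximation is itself uncontrolled at $\varepsilon=1$. Simulations give $\beta\approx1.5$ for the average DOS in $d=3$ [6], which agrees with neither $1$ nor $1+\sqrt2$. Our results also do not decide whether rare regions round the transition in the microscopic model [15]. It would be useful to learn how $d_*$ moves when wave-function renormalization is included.

### References

1. E. Fradkin, Phys. Rev. B **33**, 3263 (1986).
2. S. V. Syzranov and L. Radzihovsky, Annu. Rev. Condens. Matter Phys. **9**, 35 (2018).
3. S. V. Syzranov, P. M. Ostrovsky, V. Gurarie, and L. Radzihovsky, Phys. Rev. B **93**, 155113 (2016); T. Louvet, D. Carpentier, and A. A. Fedorenko, Phys. Rev. B **94**, 220201 (2016).
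4. I. Balog, D. Carpentier, and A. A. Fedorenko, Phys. Rev. Lett. **121**, 166402 (2018), arXiv:1710.07932.
5. E. Brillaux, D. Carpentier, and A. A. Fedorenko, Phys. Rev. B **100**, 134204 (2019).
6. Y. Li and B. Roy, arXiv:2609.30265.
7. A. Kolmogorov, I. Petrovskii, and N. Piskunov, Bull. Univ. Moscou A **1**, 1 (1937).
8. B. Derrida and H. Spohn, J. Stat. Phys. **51**, 817 (1988); D. Carpentier and P. Le Doussal, Phys. Rev. Lett. **81**, 2558 (1998).
9. B. Horovitz and P. Le Doussal, Phys. Rev. B **65**, 125323 (2002); C. Mudry, S. Ryu, and A. Furusaki, Phys. Rev. B **67**, 064202 (2003); M. S. Foster, S. Ryu, and A. W. W. Ludwig, Phys. Rev. B **80**, 075101 (2009).
10. D. H. Sattinger, Adv. Math. **22**, 312 (1976).
11. M. Bramson, Mem. Amer. Math. Soc. **44**, No. 285 (1983).
12. F. Hamel, J. Nolen, J.-M. Roquejoffre, and L. Ryzhik, Netw. Heterog. Media **8**, 275 (2013); J. Nolen, J.-M. Roquejoffre, and L. Ryzhik, arXiv:1604.02994.
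13. A. A. Lacey, J. R. Ockendon, and A. B. Tayler, SIAM J. Appl. Math. **42**, 1252 (1982); W. L. Kath and D. S. Cohen, Stud. Appl. Math. **67**, 79 (1982); D. G. Aronson, L. A. Caffarelli, and S. Kamin, SIAM J. Math. Anal. **14**, 639 (1983).
14. A. Jakovác and A. Patkós, arXiv:1306.2660.
15. R. Nandkishore, D. A. Huse, and S. L. Sondhi, Phys. Rev. B **89**, 245110 (2014); M. Buchhold, S. Diehl, and A. Altland, Phys. Rev. Lett. **121**, 215301 (2018); J. H. Wilson, arXiv:2609.30372.
16. O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type* (AMS, 1968), Chaps. V and VI.
17. D. G. Aronson and L. A. Caffarelli, Trans. Amer. Math. Soc. **280**, 351 (1983).

---

# SUPPLEMENTAL MATERIAL

Section A brings the flow equation to the form (2). Section B constructs its solution. Sections C and D prove the Proposition, Sec. E proves Theorem 2, and Sec. F completes Theorems 1 and 3.

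Besides the weak maximum principle, we use two standard facts about one-dimensional, uniformly parabolic quasilinear equations with smooth coefficients [16]. A solution with smooth compatible Neumann data exists as long as it and its gradient stay bounded. Such bounds also imply interior bounds on all derivatives.

## A. Flow equation and threshold functions

At $N=0$, Eq. (S.8) of Ref. [4] can be written as

$$m\partial_mW=\tfrac12\,m\tilde\partial_m\int_q\ln\frac{\tilde q^2+A}{\tilde q^2+B^2},\qquad A=B^2+2\Theta BB'.$$

Here $\tilde q$ is the regulated momentum, and $\tilde\partial_m$ acts only on the regulator.

A sharp cutoff restricts the integral to $|q|>m$ and gives Eq. (2) with $\Phi\propto\ln(1+s)$. For $\tilde q^2=q^2+m^2$ and $2<d<4$, the differentiated integral converges and gives $\Phi\propto(1+s)^{d/2-1}$. Both prefactors are positive. Rescaling $W$ and $\Theta$ by a common constant leaves $A$ and $B$ unchanged and sets $\varphi(0)=1$.

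Assumption (3) implies that $\varphi$ is strictly decreasing and that $1-\varphi(s)\le Cs$. Moreover,

$$\varphi(s)=\int_s^\infty|\varphi'(r)|\,dr\ \ge\ s^2|\varphi'(s)|\int_s^\infty\frac{dr}{r^2}=s|\varphi'(s)|,$$

so $s\varphi(s)$ is nondecreasing.

## B. Global solution

In the time $t$, Eq. (2) reads

$$W_t=F\equiv\int_{B^2}^{A}\varphi(s/m^2)\,ds .$$

By a *solution* we mean a function that is continuous on $(0,\infty)\times[0,T_0)$, admissible at each $t$, and satisfies this equation classically for $t>0$.

For admissible $W$, the ratio $W/\Theta$ is nondecreasing, $W/\Theta^2$ is nonincreasing, and $W/\Theta\le B\le2W/\Theta$. Also $B^2\le A\le3B^2$. Hence

$$0\le\Theta(B^2)'\,\varphi(3B^2/m^2)\le F\le2B^2\varphi(B^2/m^2).\tag{B1}$$

In particular, $W$ and $B(0^+)=\inf_\Theta W/\Theta$ are nondecreasing in $t$.

*(i) A pointwise bound.* Put $u=2W/\Theta^2$, so that $B\le u\Theta$. Since $s\varphi(s)$ is nondecreasing, Eq. (B1) gives

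$$u_t\le4u^2\varphi(u^2\Theta^2/m^2).\tag{B2}$$

Suppose that $u(\Theta,t_1)\le u_1$. Integrating over the times at which $u\ge u_1$, and using that $m$ decreases, we find

$$\frac1{u(\Theta,t)}\ge\frac1{u_1}-4(t-t_1)\,\varphi\Big(\frac{u_1^2\Theta^2}{m(t_1)^2}\Big),\qquad t\ge t_1.\tag{B3}$$

Take $t_1=0$ and $u_1=u(1,0)$. Because $\varphi(\infty)=0$, Eq. (B3) gives $u\le2u_1$ for all large $\Theta$ and all $t<T_0$. By monotonicity in $\Theta$,

$$B\le C(1+\Theta).\tag{B4}$$

Thus $W(\Theta,T_0)=\lim_{t\to T_0}W$ is finite, and $\Sigma=\inf_\Theta W(\Theta,T_0)/\Theta$.

For $W_0=gU$ we may take $u_1=g$. Using $\varphi\le1$, we obtain

$$u\le\bar g,\qquad B\le\bar g\,\Theta\qquad(t<T).\tag{B5}$$

*(ii) Comparison and uniqueness.* Condition (1) defines a convex set. The difference $D$ of two solutions therefore obeys $D_t=a_2D''+a_1D'$, where $a_2$ and $a_1$ are averages, over the segment joining the solutions, of

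$$2\Theta B\varphi_A\qquad\text{and}\qquad2B(\varphi_A-\varphi_B)+2\Theta B'\varphi_A .$$

Here $\varphi_A=\varphi(A/m^2)$ and $\varphi_B=\varphi(B^2/m^2)$. With $\hat B=\max(B_1,B_2)$,

$$0\le a_2\le2\Theta\hat B,\qquad|a_1|\le2\hat B.\tag{B6}$$

By Eq. (B4), $D$ vanishes at $\Theta=0$ and is $O(\Theta^2)$ at infinity, while $(1+\Theta)^3e^{C't}$ is a supersolution for large $C'$. The maximum principle therefore applies. Ordered initial data give ordered solutions, and the solution is unique. In particular, $\Sigma$ is nondecreasing in $g$.

*(iii) Existence.* We solve $B_t=\partial_\Theta F$ on $[\rho,1/\rho]$ with $B'=0$ at both ends. Let $p=\Theta B'/B$. We choose smooth positive initial data for which $p\in[0,1]$ and $p=0$ near the ends, and which converge locally uniformly to $W_0'$ as $\rho\to0$.

Constants solve this problem, so $B$ stays between its initial extremes. Put $s=B^2/m^2$ and $E=(1+2p)\varphi((1+2p)s)-\varphi(s)$. Then

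$$\partial_t\ln B=\frac{2B}\Theta\big[\varphi_A\,p_y+pE\big].$$

Differentiating in $y$, with $(B/\Theta)_y=(p-1)B/\Theta$ and $s_y=2ps$, gives

$$p_t=\frac{2B}\Theta\varphi_A\,p_{yy}+(\cdots)\,p_y+\frac{2B}\Theta\,p\,\big[(p-1)E+2ps\,\partial_sE\big].$$

The last term vanishes at $p=0$. At $p=1$ it has the sign of $9\varphi'(3s)-\varphi'(s)$, which is nonpositive by Eq. (3). Hence $0\le p\le1$ is preserved. This bounds the gradient, so the solution exists for all $t<T_0$.

The function $W^\rho=\int_\rho^\Theta B$ satisfies $W^\rho_t=F\ge0$. For $\Theta\ge2\rho$ it also satisfies $W^\rho/\Theta\le B\le\frac83W^\rho/\Theta$. The first inequality bounds $B$ from below. The second allows the argument of (i) to be repeated with other constants, which bounds $B$ from above. These local bounds do not depend on $\rho$.

Interior estimates now give a subsequence converging to an admissible solution as $\rho\to0$. It attains the initial condition because $F$ is locally bounded.

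*(iv) The limit $\omega\to0^+$.* The solutions with data $W_0+\omega\Theta$ decrease as $\omega\downarrow0$. Their limit is a solution by the same interior estimates, so by (ii) it is the solution with $\omega=0$. The convergence extends to $t=T_0$ because $F$ is locally bounded, uniformly in $\omega\le1$. Since $\Sigma$ is an infimum, it commutes with this decreasing limit.

## C. The front equation and exponential fronts

Let $g\ge g_c$ and $t<T$. We have $\bar g=ge^\tau$ and $\partial_t=4\bar g\,\partial_\tau$. The definition of $H$ gives

$$W_t=2\bar g^2\Theta^2(1-H-H_\tau),\qquad B=\bar g\Theta(1-\eta),\qquad B'=\bar g(1-\zeta).$$

Define $\mathcal S=(2\Theta BB'-F)/(2\bar g^2\Theta^2)$. The flow becomes $1-H-H_\tau=(1-\eta)(1-\zeta)-\mathcal S$, which is Eq. (4).

The inequalities $0\le\eta\le\zeta\le1$ follow from Eqs. (1) and (B5). Next,

$$0\le2\Theta BB'-F\le2B^2\big[1-\varphi(3B^2/m^2)\big]\le CB^4/m^2 .$$

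Thus $0\le\mathcal S\le C\bar g^2\Theta^2/m^2$. Since $m^\varepsilon=\varepsilon(T_0-t)\ge\varepsilon Te^{-\tau}$, Eq. (5) follows.

We use two comparison rules on moving half-lines extending to $y=-\infty$. In both, the barrier and its first two $y$-derivatives are bounded, and the ordering holds initially and at the endpoint.

*Upper rule.* If $\mathcal L\overline H\ge\mathcal S$, then $H\le\overline H$. This holds because $\eta\zeta\ge0$.

*Lower rule.* Let $\underline\eta$ and $\underline\zeta$ be formed from $\underline H$. If $\mathcal L\underline H\le-\underline\eta\,\underline\zeta$, then $\underline H\le H$. Indeed, $Z=\underline H-H$ satisfies

$$\mathcal LZ\le-\eta\big(Z+\tfrac32Z_y+\tfrac12Z_{yy}\big)-\underline\zeta\big(Z+\tfrac12Z_y\big).$$

This is a parabolic inequality with bounded coefficients and diffusion coefficient $(1-\eta)/2\ge0$.

We now treat the first and third cases of Eq. (6). Write $\Theta_f=e^{-v\tau}$ and $z=y+v\tau$, and work on $z\le0$. Since $v\ge v_\varepsilon$, we have $\mathcal S\le Ce^{2z}$. Also

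$$\mathcal Le^{jz}=j\,[v-v(j)]\,e^{jz}.$$

For large $K$, the following functions satisfy the upper rule.

| Case | $\overline H$ | $\mathcal L\overline H$ is at least |
|---|---|---|
| light tails, $d<d_*$ | $Ke^{\sqrt2z}$ | $K\sqrt2\,(v-v_*)\,e^{\sqrt2z}$ |
| light tails, $d=d_*$ | $K(2e^{\sqrt2z}-e^{2z})$ | $K(3-2\sqrt2)\,e^{2z}$ |
| heavy tails | $K(e^{kz}+e^{\sqrt2z})$ | $K\sqrt2\,(v-v_*)\,e^{\sqrt2z}$ |

In the first and last rows $v>v_*$. Each barrier exceeds $1$ at $z=0$ and exceeds $H_0$ at $\tau=0$. Each tends to zero as $z\to-\infty$, which proves part (i) of the Proposition in these cases.

For a detached heavy-tailed front, $v=v(k)$. Put $j=\min(\sqrt2,2k)$, so that $j>k$ and $v(j)<v(k)$, and take

$$\underline H=\kappa\,(e^{kz}-e^{jz}).$$

Then $\mathcal L\underline H=-\kappa j\,[v(k)-v(j)]\,e^{jz}$, while $|\underline\eta\,\underline\zeta|\le C\kappa^2e^{2kz}\le C\kappa^2e^{jz}$. The barrier vanishes at $z=0$. For small $\kappa$ it lies below $H_0$ and satisfies the lower rule. Evaluating it at $z=-1$, and using that $H$ increases with $y$, proves part (ii).

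## D. The frozen front

Let the tails be light and $d>d_*$, so that $v_\varepsilon<v_*$. We adapt the moving-boundary method of Ref. [12], using explicit barriers. Set

$$x=-(y+v_*\tau),\qquad\sigma=\tau+\sigma_0,\qquad b=\frac3{2\sqrt2},\qquad\xi=x+b\ln\sigma,$$

where $\sigma_0$ is a large constant. Then $\Theta\asymp e^{-\xi}\Theta_f$. We work on $\xi\ge1$.

For any function $f(x,\tau)$ one has $\mathcal L(e^{-\sqrt2x}f)=e^{-\sqrt2x}(f_\tau-\frac12f_{xx})$. Let $\Gamma=e^{-x^2/(2\sigma)}$. Since $\sigma^{-1/2}\Gamma$ solves this heat equation and $e^{-\sqrt2\xi}=\sigma^{-3/2}e^{-\sqrt2x}$, we obtain

$$\mathcal L\big[e^{-\sqrt2\xi}\,\Gamma P(\xi,\sigma)\big]=e^{-\sqrt2\xi}\,\Gamma\,\mathcal MP,$$

$$\mathcal MP=P_\sigma-\tfrac12P_{\xi\xi}+\frac{\xi P_\xi-P}\sigma-\frac{b(\ln\sigma-1)}\sigma P_\xi .$$

Choose

$$P_\pm=\xi\pm\big(2\sqrt\xi-\sigma^{-1/8}\xi\big),\qquad H_\pm=e^{-\sqrt2\xi}\,\Gamma P_\pm .$$

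Since $|\partial_\xi P_\pm|\le2$,

$$\pm\mathcal MP_\pm\ge\tfrac18\sigma^{-9/8}\xi+\tfrac14\xi^{-3/2}-\frac{\sqrt\xi+2b\ln\sigma}\sigma .$$

Put $\Lambda=\sigma^{-9/8}\xi+\xi^{-3/2}$. The geometric mean of its two terms, with weights $4/5$ and $1/5$, shows that $\Lambda\ge\sigma^{-9/10}\sqrt\xi$. For large $\sigma_0$ the negative terms above are therefore negligible, and

$$\pm\mathcal LH_\pm\ge\tfrac1{10}\,\Lambda\,e^{-\sqrt2\xi}\,\Gamma.\tag{D1}$$

*(i) Upper barrier.* The Gaussian factor decays too fast to dominate the source and the initial data. We therefore add $H_1=\sigma^{-1/2}e^{-\sqrt2\xi-r}$, with $r=\xi/\sqrt\sigma$. It satisfies

$$\mathcal LH_1=\sigma^{-3/2}e^{-\sqrt2\xi-r}\Big(\frac r2-\frac52-\frac b{\sqrt\sigma}\Big).$$

For large $\sigma_0$, the bracket is at least $1$ when $r\ge8$, and at least $-3$ everywhere. For $r\le8$ we have $\Gamma\ge e^{-32}$, so Eq. (D1) gives $\mathcal LH_+\ge4\sigma^{-3/2}e^{-\sqrt2\xi}$ once $\sigma_0$ is large. In both regions,

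$$\mathcal L(H_++H_1)\ge\sigma^{-3/2}e^{-\sqrt2\xi-r}.$$

Fix $\sigma_0$ so that also $\sigma_0^{-1/2}\le k-\sqrt2$. Because $v_*>v_\varepsilon$ and $k\le2$,

$$\mathcal S\le Ce^{-2\xi}\sigma^{2b}e^{-2(v_*-v_\varepsilon)\tau}\le C'\sigma^{-3/2}e^{-\sqrt2\xi-r}.$$

At $\tau=0$ we have $H_0\le Ce^{-k\xi}\le C'H_1$. At $\xi=1$, the function $H_+$ is bounded below uniformly in $\tau$.

Thus $\overline H=K(H_++H_1)$ satisfies the upper rule for large $K$. It follows that $H\le C\xi e^{-\sqrt2\xi}$, which proves part (i).

*(ii) Lower barrier.* We first show that the threshold function seeds the front. Equations (B2) and (B5), with $m\le1$ and $\bar g\ge g$, give $u_t\le4\bar g^2\varphi(g^2\Theta^2)$. Since $\bar g_t=4\bar g^2$, integration yields

$$H\ge(1-e^{-\tau})\big[1-\varphi(g^2\Theta^2)\big].$$

Hence $H\ge c\min(\Theta^2,1)$ at $\tau=1$, with $c>0$.

Take $\underline H=\kappa H_-$ for $\tau\ge1$. It is negative at $\xi=1$. Because of its Gaussian decay, it lies below $H$ at $\tau=1$ when $\kappa$ is small.

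Since $|x|/\sigma\le\xi$, the function $H_-$ and its first two derivatives are bounded by $C\xi^3e^{-\sqrt2\xi}\Gamma$. Therefore

$$|\underline\eta\,\underline\zeta|\le C\kappa^2\xi^6e^{-2\sqrt2\xi}\,\Gamma^2\le C'\kappa^2\,\Lambda\,e^{-\sqrt2\xi}\,\Gamma .$$

By Eq. (D1), the lower rule applies for small $\kappa$. At $\xi=9$ we have $P_-\ge3$, and $\Gamma$ is bounded below. This proves part (ii) and completes the proof of the Proposition. ∎

We record a consequence for any detached front. Let $t_1<T$ correspond to $\tau_1\ge1$, and let $\Theta\ge C_1\Theta_f(\tau_1)$. Then $u(\Theta,t_1)\le(1-h)/[4(T-t_1)]$, and Eq. (B3) gives

$$\frac1{u(\Theta,t)}\ge4\big[h(T-t_1)+T-t\big],\qquad t_1\le t<T_0.\tag{D2}$$

## E. Convergence to the fixed point

Let $g=g_c$. Then $T=T_0$, $\tau=\varepsilon\ell$ and $\theta=\Theta e^{v_\varepsilon\tau}$. Equation (B5) becomes $w\le g_c\theta^2/2$ and $w'\le g_c\theta$.

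*(i) Contraction.* For two critical solutions, Eq. (B6) gives $a_2\le2\bar g\Theta^2$ and $a_1\le2\bar g\Theta$. Let $\overline D\ge0$ be increasing and convex in $\Theta$, and suppose that

$$\overline D_t=2\bar g\,(\Theta^2\overline D''+\Theta\overline D'),\qquad\text{that is,}\qquad\overline D_\tau=\tfrac12\overline D_{yy}.$$

Then $\overline D$ is a supersolution of the equation for the difference. The bound $|W_1-W_2|\le\overline D$ therefore persists if it holds initially. The choice $\overline D=K\Theta^ne^{n^2\tau/2}$ with $n\ge1$ gives Eq. (8) after rescaling.

*(ii) The Gaussian flow for $d\le d_*$.* Let $w_G$ be the solution starting from $g_c\theta^2/2$. For every $\ell'>0$ we have $w_G(\cdot,\ell')\le w_G(\cdot,0)$. Comparison and autonomy then show that $w_G$ is nonincreasing in $\ell$.

Section C gives $H\le C\theta^{\sqrt2}$, so the limit $w_*$ is positive and has the stated behavior at the origin. By interior estimates it is an admissible stationary solution of Eq. (7).

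The corresponding unrescaled solution is $W=m^dw_*(\Theta/m^{d-1})$. At $\Theta=1$ it equals $\theta^{-d/(d-1)}w_*(\theta)$, with $\theta=m^{1-d}$. By Sec. B this quantity is nondecreasing and bounded as $m\to0$, which gives the behavior at infinity.

*(iii) Other light-tailed data.* Put $n=2+\sqrt2$, for which $\lambda_n=-\gamma$. If $d<d_*$, then $|w(\theta,0)-w_*(\theta)|\le C\theta^n$, and Eq. (8) gives the exponential convergence in Theorem 2(a).

If $d=d_*$, then $\lambda_n=0$. Define $\overline D_0$ by $\overline D_0''=K\min(\Theta^k,1)$ and $\overline D_0(0)=\overline D_0'(0)=0$. For large $K$ it dominates $|W_0-g_c\Theta^2/2|$. Its heat evolution in $y$ is an average of dilations of $\overline D_0$, so it remains increasing and convex in $\Theta$.

Using $-a^2/(2\tau)\le n^2\tau/2+na$ in the heat kernel, we get

$$\overline D(\Theta,\tau)\le\frac{\Theta^ne^{n^2\tau/2}}{\sqrt{2\pi\tau}}\int_0^\infty\overline D_0(s)\,s^{-n-1}\,ds .$$

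The integral converges because $2<n<2+k$. Hence $|w-w_G|\le C\theta^n\ell^{-1/2}$, and $w\to w_*$.

*(iv) The case $d>d_*$.* Every critical admissible solution lies below $w_G$, so it suffices to treat Gaussian data. Fix $\theta>0$ and a number $a$ with $v_\varepsilon/v_*<a<1$, and put $\tau_1=a\tau$.

For large $\tau$ we have $\Theta=\theta e^{-v_\varepsilon\tau}\ge C_1\Theta_f(\tau_1)$. Equation (D2) then gives $u\le ge^{\tau_1}/h$, and so

$$\frac{2w_G}{\theta^2}=g_c\,\frac u{\bar g}\le\frac{g_c}h\,e^{-(1-a)\tau}\longrightarrow0 .$$

This completes the proof of Theorem 2. ∎

## F. The cusp and the order parameter

Let $g>g_c$ and $\Delta=T_0-T$. The first step uses an integral identity in the spirit of Ref. [17].

*(i) A criterion for the cusp.* Let $t_1<T<t_2<T_0$ and $L>0$. Suppose that

- $H\le\frac12$ at $\Theta=L$, $t=t_1$;
- $\varphi(3B^2/m^2)\ge\varphi_0>0$ on $(0,L]\times[t_1,t_2]$;
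- $T-t_1\le\varphi_0(t_2-T)/43$.

We claim that

$$B(0^+,t_2)\ge\frac L{64(T-t_1)}.\tag{F1}$$

To prove this, put $J(t)=L^{-1}\int_0^LW\,d\Theta/\Theta$. Admissibility gives $W(L)/(2L)\le J\le B(L)$. The first hypothesis then gives

$$J(t_1)\ge J_1\equiv\frac L{32(T-t_1)}.$$

Dividing the lower bound in Eq. (B1) by $\Theta$ and integrating yields

$$J(t)\ge J_1+\frac{\varphi_0}L\int_{t_1}^t\big[B(L,t')^2-B(0^+,t')^2\big]\,dt'.$$

Suppose that Eq. (F1) fails. Then $B(0^+,t')\le J_1/2$ on the whole interval, so the integrand is at least $3J^2/4$. This forces $J$ to diverge within a time

$$\frac{4L}{3\varphi_0J_1}<\frac{43(T-t_1)}{\varphi_0}\le t_2-T,$$

which contradicts Eq. (B4). The claim follows.

*(ii) The cusp scale.* Equation (B5) gives $B(0^+,t)=0$ for $t<T$. Now fix any $t_2\in(T,T_0)$. By Eq. (B4), some $\varphi_0>0$ satisfies the second hypothesis for all $L\le1$. Choose $t_1$ close to $T$, and then $L$ small by part (i) of the Proposition. Equation (F1) gives $B(0^+,t_2)>0$. The time $t=T$ corresponds to $m=m_*$.

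*(iii) Upper bounds on $\Sigma$.* From now on $\Delta$ is small. Choose $X$ with $\varphi(X^2)\le\frac14$, and put

$$m_\Delta=m(T-\Delta)=(2\varepsilon\Delta)^{1/\varepsilon},\qquad L_0=4X\Delta\,m_\Delta .$$

Apply Eq. (B3) at $\Theta=L_0$, with $t_1=T-\Delta$ and $u_1=1/(4\Delta)$. It gives $u(L_0,t)\le1/(2\Delta)$ up to $t=T_0$. Therefore

$$B\le2Xm_\Delta\quad\text{for }\Theta\le L_0,\qquad\Sigma\le Xm_\Delta.\tag{F2}$$

This is the required upper bound for a pinned front. It also shows that $\Sigma\to0$ as $g\downarrow g_c$. By monotonicity in $g$, $\Sigma=0$ for $g\le g_c$. Together with Sec. B and step (ii), this proves Theorem 1.

For a detached front, use Eq. (D2) with $T-t_1=2\Delta/h$ and $L=C_1\Theta_f(\tau_1)$. It gives $u(L,T_0)\le1/(4\Delta)$, and hence $\Sigma\le L/(8\Delta)$.

Put $\tau_\Delta=\ln(T/\Delta)$. A bounded shift of $\tau$ changes $\Theta_f$ by a bounded factor, so in all cases

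$$\Sigma\le C\,\Theta_f(\tau_\Delta)/\Delta .$$

*(iv) Lower bound on $\Sigma$.* Take $t_2=T+\Delta/2$. For $t\le t_2$ we have $m\ge4^{-1/\varepsilon}m_\Delta$. By Eq. (F2), the second hypothesis of step (i) holds for every $L\le L_0$, with

$$\varphi_0=\varphi\big(12X^2\,4^{2/\varepsilon}\big).$$

This constant does not depend on $\Delta$.

Set $T-t_1=\varphi_0\Delta/86$ and $L=c_2\Theta_f(\tau_1)$. In every case $\Theta_f\le Ce^{-v_\varepsilon\tau}$, so a small constant $c_2\le c_1$ ensures $L\le L_0$. Part (i) of the Proposition supplies the first hypothesis. Equation (F1) now gives

$$\Sigma\ge B(0^+,t_2)\ge c\,\Theta_f(\tau_\Delta)/\Delta .$$

Thus $\Sigma\asymp\Theta_f(\tau_\Delta)/\Delta$. Inserting Eq. (6) and $\Delta=(1-g_c/g)/\varepsilon$ gives Eqs. (9) and (10), which proves Theorem 3. ∎
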